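\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SLpm}{\mathit{SL}_\pm(2,\R)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title[Thin rectangles and ergodic covers]{Thin rectangles and the ergodicity of covers of infinite translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper and Trevi\~no proved that a finite cover of a finite area translation surface of infinite type has ergodic translation flow whenever its Teichm\"uller trajectory accumulates on a connected cover. Their proof rests on an analytic criterion of Trevi\~no. We give a short proof from first principles: an invariant set nearly fills or nearly misses each thin rectangle, and rectangles with a definite overlap must make the same choice. Neither complex analysis nor an ergodic theorem is needed. We also give a complete proof of the application to random covers.
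\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be a nonzero holomorphic $1$-form on a Riemann surface $S$. Away from the zeros, the local primitives of $\alpha$ form an atlas whose transition maps are translations. With this structure $S$ is called a {\em translation surface}, and we usually leave $\alpha$ out of the notation. Moving to the right at unit speed defines the {\em translation flow}, whose trajectories may cease to exist in finite time. The group $\SLpm$ of matrices of determinant $\pm1$ acts on translation surfaces through their charts, and the {\em Teichm\"uller trajectory} of $S$ is its orbit under
$$g^t(x,y)=(e^{-t}x,e^ty).$$
For closed surfaces, Masur \cite{M92} showed that the flow is uniquely ergodic if this trajectory accumulates in moduli space.

From now on $S$ is connected, has finite area, and has {\em infinite topological type}, so that $\Gamma=\pi_1(S,s_0)$ is free on countably many generators $\gamma_1,\gamma_2,\ldots$. Hooper and Trevi\~no \cite{HT} found an analogue of Masur's theorem for the finite unbranched covers of $S$. Fix $d\geq2$ and a transitive group $G$ of permutations of $\{1,\ldots,d\}$. Each $h\in\Hom(\Gamma,G)$ is the monodromy of a degree $d$ cover $S_h$, possibly disconnected, to which we pull back $\alpha$. The part of moduli space is played by
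$$\tilde\sO_G(S)=\{AS_h~:~A\in\SLpm,\ h\in\Hom(\Gamma,G)\}/\text{translation equivalence},$$
with the quotient topology recalled in \S\ref{sect:spaces}. Our purpose is to give an elementary proof of their main theorem.

\begin{theorem}[Ergodicity from a connected limit {\cite[Theorem 1]{HT}}]
\label{thm:main}
Let $h\in\Hom(\Gamma,G)$, and suppose that some $\omega$-limit point of $g^tS_h$ in $\tilde\sO_G(S)$ is a connected surface. Then almost every trajectory of the translation flow on $S_h$ exists for all time, and the flow is ergodic with respect to area.
\end{theorem}

The proof, completed in \S\ref{sect:ergodicity}, goes as follows. Most of the limit surface can be covered by a finite chain of overlapping rectangles. The chain persists in nearby surfaces, so undoing $g^t$ yields chains of very thin rectangles in $S_h$. An invariant set nearly fills or nearly misses each thin rectangle (Lemma \ref{lem:thin}), and the overlaps force the same alternative all along the chain.

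The hypothesis of Theorem \ref{thm:main} is often met by a random cover. Let $\mu$ be the probability measure on $\Hom(\Gamma,G)$ for which $h(\gamma_1),h(\gamma_2),\ldots$ are independent and uniform in $G$. Its image in the space of covers is the measure $m_G$ of \cite{HT}. The {\em Veech group} $V(S)$ consists of those $A\in\SLpm$ for which $AS$ is translation equivalent to $S$. The Teichm\"uller trajectory of $S$ is {\em non-divergent} if $g^{t_j}V(S)$ converges in $\SLpm/V(S)$ for some sequence $t_j\to+\infty$.

\begin{theorem}[Connected limits of random covers \cite{HT}]
\label{thm:random}
If the Teichm\"uller trajectory of $S$ is non-divergent, then for $\mu$-almost every $h$ the surfaces $g^tS_h$ converge to a connected surface along some sequence of times tending to $+\infty$.
\end{theorem}

\begin{corollary}[Random covers are ergodic \cite{HT}]
\label{cor:random}
Under the same hypothesis, the translation flow on $S_h$ is ergodic for $\mu$-almost every $h$. If moreover the flow on $S$ is uniquely ergodic, then so is the flow on $\mu$-almost every $S_h$.
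\end{corollary}

These two statements are proved in \S\ref{sect:further}.

\section{Context on criteria for ergodicity}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{HT}. It reduces the theorem to an integral criterion of Trevi\~no \cite{T14}, by controlling the diameters of large subsurfaces and the distances from these subsurfaces, and from paths joining them, to the singular set. A separate argument shows that the flow is almost everywhere complete. The criterion itself is proved with methods of Forni \cite{F02}. An invariant function is decomposed using the Cauchy--Riemann operators of each deformed surface, and one studies how its meromorphic part evolves. That criterion also applies to slowly degenerating trajectories, such as some of the devious covers in \cite[\S7]{HT}, which we do not consider. For recent work on the covers of Chamanara's surface, see \cite{ARSVW}.

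Passing information along overlapping rectangles is an older idea. It comes from Masur \cite{M92}, and our chains are a simple form of the networks of Cheung and Eskin \cite[\S3]{CE07}, whose argument is the closest to ours. Hubert and Weiss \cite{HW13} adapted Masur's method to $\mathbb Z$-covers of closed surfaces, and Baron and Shuvaeva \cite{BS26} use a related one for branched covers. In the proofs of Masur and of Cheung and Eskin, the ergodic theorem supplies generic points, subsequences are extracted to keep track of these points under renormalization, and their time averages are compared.

Here the single inequality \eqref{eq:key} takes the place of both the analytic criterion and the generic points. It is proved by approximating an invariant function by a smooth one, which hardly varies in a contracted direction. This device is familiar from Hopf's argument and from Mautner's lemma \cite{Mau57}. The conclusion resembles the standard fact, used for cutting and stacking constructions, that an invariant set nearly fills or nearly misses a tall tower.

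The simplification we claim concerns Theorem \ref{thm:main}. Our proof of Theorem \ref{thm:random} is a shortened version of the one in \cite{HT}, with the same two ingredients: the invariance of $\mu$ and Fatou's lemma. No result from the papers discussed in this section is assumed below.

\section{Background on rectangles}

Let $X$ be a translation surface of finite area with finitely many components. We write $X^\circ$ for the complement of the zeros and $|E|$ for the area of a set $E$. For $A\in\SLpm$, the surface $AX$ has the same points and the same area measure as $X$, and its charts are those of $X$ followed by $A$. A {\em translation equivalence} is a homeomorphism which is a translation in charts.

A {\em rectangle} in $X$ is the image of an embedding $[0,a]\times[0,b]\to X^\circ$, with $a,b>0$, which is a translation in charts. Its {\em height} is $b$. Thus a rectangle of height $b$ in $g^tX$ is a rectangle of height $e^{-t}b$ in $X$.

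\begin{definition}
\label{def:chain}
An {\em $(n,\eta)$-chain} in $X$ is a list $R_1,\ldots,R_n$ of rectangles of height less than $1$, with repetitions allowed, such that
\begin{equation}
\label{eq:chain}
|R_i\cap R_{i+1}|>\frac1n\quad\text{for $1\leq i<n$,}
\qquad\text{and}\qquad
\Big|X\smallsetminus\bigcup_{i=1}^nR_i\Big|<\eta.
\end{equation}
\end{definition}

\begin{proposition}[Chains exist]
\label{prop:exist}
If $X$ is connected and $\eta>0$, then $X$ has an $(n,\eta)$-chain for some $n$.
\end{proposition}

\begin{proof}
The zeros are isolated, so $X^\circ$ is connected and has full area. It is covered by the interiors of countably many rectangles of height less than $1$. Finitely many of these leave out area less than $\eta$. By connectedness, any two rectangles of the cover are joined by a finite list in which consecutive interiors meet. Concatenating such lists, we get one that includes our finitely many rectangles and whose consecutive overlaps have positive area. Now repeat the last rectangle until the length $n$ is so large that all these areas exceed $1/n$.
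\end{proof}

\section{Finite covers}

\subsection{Chains in spaces of covers}
\label{sect:spaces}
With the topology of pointwise convergence, $\Hom(\Gamma,G)\cong G^{\mathbb N}$ is compact and metrizable. Identifying translation equivalent covers gives a quotient space $\Cov_G(S)$, and $\tilde\sO_G(S)$ is topologized as a quotient of $\SLpm\times\Cov_G(S)$. The product of a quotient map with the identity of a locally compact Hausdorff space is a quotient map \cite[Theorem 3.3.17]{E89}. So a subset of $\tilde\sO_G(S)$ is open exactly when its preimage under $(A,h)\mapsto AS_h$ is open.

\begin{proposition}[Chains persist]
\label{prop:open}
For fixed $n$ and $\eta$, the surfaces having an $(n,\eta)$-chain form an open subset of $\tilde\sO_G(S)$.
\end{proposition}

\begin{proof}
Having such a chain is invariant under translation equivalence. Let $R_1,\ldots,R_n$ be an $(n,\eta)$-chain in $AS_h$. We must find one in $BAS_{h'}$ for all $B$ near the identity and all $h'$ near $h$.

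First we vary the matrix. Fix $0<\lambda<1$. For all $B$ near the identity, each $R_i$, which is a parallelogram in $BAS_h$, contains a rectangle $R_i'$ of $BAS_h$ whose width and height are $\lambda$ times the original ones. We have $|R_i\smallsetminus R_i'|=(1-\lambda^2)|R_i|$. The inequalities \eqref{eq:chain} are strict, so if $\lambda$ was chosen close enough to $1$, the $R_i'$ form an $(n,\eta)$-chain in $BAS_h$.

Next we vary the cover. Choose a compact connected subsurface $L\subset S$ whose interior contains $s_0$ and the projection of $\bigcup R_i$. Since $\pi_1(L,s_0)$ is finitely generated, every $h'$ near $h$ agrees with $h$ on all loops in $L$ based at $s_0$. The parts of $S_h$ and $S_{h'}$ lying over $L$ then have the same monodromy, so they are isomorphic covers of $L$. The isomorphism commutes with the projections, and hence is a translation in the charts of $BAS_h$ and $BAS_{h'}$, for every $B$. Both surfaces have area $d\,|S|$, so the images of the $R_i'$ form an $(n,\eta)$-chain in $BAS_{h'}$.
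\end{proof}

\subsection{The measure on the space of covers}
The next lemma, from \cite[\S4.2]{HT}, is needed only for random covers. We follow the argument given there, and include the standard covering graph proof of the fact about free factors which it uses.

\begin{lemma}[Invariance]
\label{lem:invariance}
For each automorphism $\phi$ of $\Gamma$, the map $h\mapsto h\circ\phi$ preserves $\mu$.
\end{lemma}

\begin{proof}
Put $\beta_i=\phi(\gamma_i)$ and fix $k$. We must show that $\big(h(\beta_1),\ldots,h(\beta_k)\big)$ is uniform in $G^k$. Choose $m$ so that $F=\langle\gamma_1,\ldots,\gamma_m\rangle$ contains $\beta_1,\ldots,\beta_k$. View $\Gamma$ as the fundamental group of a bouquet of circles labeled $\beta_1,\beta_2,\ldots$. In the covering graph corresponding to $F$, the first $k$ circles lift to loop edges at the base vertex. A spanning tree contains no loop edge, so $\beta_1,\ldots,\beta_k$ belong to a free basis of $F$. Now $h|_F$ is uniform in the finite set $\Hom(F,G)$, and evaluation on this basis is a bijection from that set to $G^m$. The claim follows.
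\end{proof}

\section{Ergodicity}
\label{sect:ergodicity}

Let $X$ be as in \S3. Call a measurable set $E\subset X$ {\em horizontal} if it meets each rectangle $[0,a]\times[0,b]$ in a set of the form $[0,a]\times J$, up to measure zero. A set which is invariant under the translation flow, even if only modulo null sets, is horizontal. Indeed, in a rectangle Fubini's theorem gives $\one_E(x,y)=\one_E(x',y)$ for almost all $(x,x',y)$.

\begin{lemma}[Thin rectangles]
\label{lem:thin}
Let $E\subset X$ be horizontal and let $\epsilon>0$. There is a $\delta>0$ such that every rectangle $R\subset X$ of height less than $\delta$, whatever its width, satisfies
$$|R\cap E|<\epsilon\qquad\text{or}\qquad|R\smallsetminus E|<\epsilon.$$
\end{lemma}

\begin{proof}
Choose a smooth compactly supported $u:X^\circ\to\R$ with $\int_X|\one_E-u|<\epsilon/2$, and let $C=\sup|\partial u/\partial y|<\infty$. Let $R=[0,a]\times[0,b]$ be a rectangle, meeting $E$ in $[0,a]\times J$, and let $\ell$ be the length of $J$. For every real number $c$,
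$$\int_0^b|\one_J(y)-c|\,dy=|1-c|\,\ell+|c|\,(b-\ell)\geq\min\{\ell,\,b-\ell\}.$$
Take $c=u(x,0)$ and integrate over $x\in[0,a]$. Since $|u(x,y)-u(x,0)|\leq Cb$ and $R$ is embedded, we get
\begin{equation}
\label{eq:key}
\min\big\{|R\cap E|,\,|R\smallsetminus E|\big\}
\leq\int_R|\one_E(x,y)-u(x,0)|\,dx\,dy
<\frac\epsilon2+Cb\,|X|.
\end{equation}
Any $\delta>0$ with $C\delta\,|X|\leq\epsilon/2$ will do.
\end{proof}

\begin{theorem}[Chain criterion]
\label{thm:criterion}
Suppose that for each $\eta>0$ there is an $n$ such that $g^tX$ has an $(n,\eta)$-chain for arbitrarily large $t$. Then almost every trajectory of the translation flow on $X$ exists for all time, and the flow is ergodic.
\end{theorem}

\begin{proof}
Fix $0<\eta<1/2$ and the corresponding $n$. For arbitrarily large $t$, the surface $X$ contains rectangles $R_1,\ldots,R_n$ of height less than $e^{-t}$ which satisfy \eqref{eq:chain}.

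For $T>0$, let $N_T$ be the set of points whose trajectory is not defined on all of $[-T,T]$. Inside $R_i$, such a point lies within $T$ of a vertical side. Hence
$$|N_T|\leq\eta+2nTe^{-t}.$$
Letting $t\to\infty$ and then $\eta\to0$ shows that $|N_T|=0$ for every $T$. So almost every trajectory exists for all time. The flow preserves area because it acts by translations in charts.

Now let $E$ be invariant, and put $\epsilon=\eta/n$. Take $t$ so large that Lemma \ref{lem:thin} applies to all the $R_i$. Replacing $E$ by its complement if necessary, we may assume that $|R_1\cap E|<\epsilon$. Whenever $|R_i\cap E|<\epsilon$ with $i<n$, we have
$$|R_{i+1}\smallsetminus E|\geq|R_i\cap R_{i+1}|-|R_i\cap E|>\frac1n-\epsilon>\epsilon,$$
so the lemma gives $|R_{i+1}\cap E|<\epsilon$. By induction this holds along the whole chain, and $|E|<\eta+n\epsilon=2\eta$. Thus every invariant set satisfies $\min\{|E|,|X\smallsetminus E|\}<2\eta$. Since $\eta$ was arbitrary, the flow is ergodic.
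\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be a connected $\omega$-limit point of $g^tS_h$, and let $\eta>0$. By Proposition \ref{prop:exist}, $Y$ has an $(n,\eta)$-chain for some $n$. By Proposition \ref{prop:open}, so does every surface in a neighborhood of $Y$. This neighborhood contains $g^tS_h$ for arbitrarily large $t$, so Theorem \ref{thm:criterion} applies to $X=S_h$.
\end{proof}

\begin{remark}
The proof uses neither $d\geq2$ nor the infinite type of $S$. For $d=1$ it gives Trevi\~no's theorem \cite{T14} that a finite area surface whose trajectory is non-divergent modulo its Veech group has ergodic translation flow.
\end{remark}

\section{Further proofs}
\label{sect:further}

\begin{proof}[Proof of Theorem \ref{thm:random} (Connected limits of random covers)]
The projection from $\SLpm$ to $\SLpm/V(S)$ is open. Non-divergence therefore gives times $t_j\to+\infty$ with $g^{t_j}=A_jV_j$, where $V_j\in V(S)$ and $A_j$ converges to some $A\in\SLpm$. Choose an affine homeomorphism $\psi_j$ of $S$ with derivative $V_j$. Together with a path adjusting the basepoint, $\psi_j^{-1}$ induces an automorphism $\phi_j$ of $\Gamma$. If $p:S_h\to S$ is the covering map, then $\psi_j\circ p:V_jS_h\to S$ is a covering which is a translation in charts and has monodromy $h\circ\phi_j$. So for every $h$,
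\begin{equation}
\label{eq:orbit}
g^{t_j}S_h=A_jS_{h\circ\phi_j}\quad\text{in $\tilde\sO_G(S)$.}
\end{equation}

Let $K_k$ be the set of $h$ for which every element of $G$ occurs among $h(\gamma_1),\ldots,h(\gamma_k)$. This set is compact. Its covers are connected because $G$ is transitive, and
$$\mu(K_k)\geq1-\#G\,\Big(1-\frac1{\#G}\Big)^k\longrightarrow1\quad\text{as $k\to\infty$.}$$
By Lemma \ref{lem:invariance}, the event $h\circ\phi_j\in K_k$ has probability $\mu(K_k)$ for each $j$. By Fatou's lemma, it occurs for infinitely many $j$ with probability at least $\mu(K_k)$. Hence for almost every $h$, the sequence $h\circ\phi_j$ visits some $K_k$ infinitely often, and so has a subsequence converging to some $h_\infty\in K_k$. Along this subsequence, the surfaces \eqref{eq:orbit} converge to the connected surface $AS_{h_\infty}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random} (Random covers are ergodic)]
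The first statement combines Theorems \ref{thm:main} and \ref{thm:random}. For the second we use a standard absolute continuity argument, which appears for instance in \cite[\S2]{BS26}. Suppose that the flow on $S$ is uniquely ergodic and the flow on $S_h$ is ergodic, and let $\nu$ be an invariant probability measure on $S_h$. Then $p_*\nu$ is invariant, so it is normalized area. If a Borel set $N\subset S_h$ has zero area, then so does $p(N)$, and $\nu(N)\leq p_*\nu\big(p(N)\big)=0$. Thus $\nu$ has a density with respect to area. The density is invariant, so by ergodicity it is constant.
\end{proof}

\end{document}
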